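# Hartogs extension, connectedness and a uniform spectral gap for mixed Monge–Ampère currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let φ₁,…,φₙ₋₁ be locally bounded plurisubharmonic exhaustions of a connected Stein manifold of dimension n ≥ 2. We prove that the support of ddᶜφ₁∧⋯∧ddᶜφₙ₋₁ is connected and that holomorphic functions near it extend to the whole manifold. The case of one smooth function answers a question of Tiba. On compact Kähler manifolds we prove a Poincaré inequality for such products, with a constant that is linear in the oscillation of the potentials. It bounds the first eigenvalue of a Kähler metric from below with no assumption on curvature or volume form. It also shows that all Julia sets of order less than n in ℙⁿ are connected.

## 1. Introduction

Throughout, $n\ge2$ and $dd^c=i\partial\bar\partial$. Products of currents are taken in the sense of Bedford–Taylor.

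### Previous results

**Extension.** Let $\varphi$ be a smooth negative plurisubharmonic (psh) exhaustion of a bounded domain in $\mathbb C^n$. Tiba [T1] asked whether holomorphic functions near $\operatorname{supp}(dd^c\varphi)^{n-1}$ extend to the domain. He proved extension from connected neighbourhoods of $\operatorname{supp}(dd^c\varphi)^{n-3}$ for $n\ge4$. Lee and Nagata [LN] reached the exponent $n-2$ for $n\ge3$. For nonsmooth functions, the known results concern $\operatorname{supp}dd^c\varphi$, or an intersection of at most $n-2$ such supports [T2]. Such an intersection is in general much larger than the support of the wedge product.

**Connectedness.** The support of a positive closed $(p,p)$-current on $\mathbb P^n$ is connected if $2p\le n$; see [FS, DS]. This gives connectedness of Julia sets of order $p\le n/2$. For general currents the range cannot be improved, as two disjoint linear subspaces show.

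**Spectral gap.** Guo, Phong, Song and Sturm [GPSS] proved Sobolev inequalities and eigenvalue bounds for Kähler metrics without curvature assumptions; see also [ZZ]. They assume an $L(\log L)^p$ bound, $p>n$, on the volume density. In a fixed Kähler class this hypothesis bounds the oscillation of the potential, by Kołodziej's estimate. Eigenvalue comparisons in terms of the oscillation alone are known on Riemann surfaces [L].

### New results

A *psh exhaustion* of $X$ is a nonconstant psh function $\varphi$ such that $\{\varphi<c\}\Subset X$ for all $c<\sup_X\varphi$. This includes the negative exhaustions of hyperconvex domains.

**Theorem A.** *Let $X$ be a connected Stein manifold of dimension $n$. Let $\varphi_1,\dots,\varphi_k$ be locally bounded psh exhaustions, where $1\le k\le n-1$. Then*
$$S=\operatorname{supp}(dd^c\varphi_1\wedge\dots\wedge dd^c\varphi_k)$$
*is nonempty and connected. If $V$ is a connected open neighbourhood of $S$, every holomorphic (resp. meromorphic) function on $V$ extends holomorphically (resp. meromorphically) to $X$, and $\pi_1(V)\to\pi_1(X)$ is onto.*

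Write
$$\operatorname{Var}_\mu(f)=\inf_{c\in\mathbb R}\int|f-c|^2d\mu,\qquad E_R(f)=\int df\wedge d^cf\wedge R .$$

**Theorem B.** *Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$, and let $P$ be the best constant in $\operatorname{Var}_{\omega^n}\le P\,E_{\omega^{n-1}}$. For $1\le i\le n$ let $T_i=\omega_i+dd^c\varphi_i$, where $\omega_i$ is Kähler, $\kappa^{-1}\omega\le\omega_i\le\kappa\omega$, and $\varphi_i$ is $\omega_i$-psh with $\operatorname{osc}\varphi_i\le M$. Then for all real $f\in C^1(X)$,*
$$\operatorname{Var}_{T_1\wedge\dots\wedge T_n}(f)\le C(n,\kappa)\,(P+M)\int_X df\wedge d^cf\wedge T_1\wedge\dots\wedge T_{n-1}.$$
*In particular, every Kähler metric $\omega+dd^c\varphi$ satisfies*
$$\frac1{\lambda_1(\omega+dd^c\varphi)}\le C_n\Big(\frac1{\lambda_1(\omega)}+\operatorname{osc}\varphi\Big),$$
*where $C_n$ depends only on $n$.*

**Corollary C.** *Let $X$ be a compact connected Kähler manifold of dimension $n$. Let $T_1,\dots,T_k$, $1\le k\le n-1$, be positive closed $(1,1)$-currents with bounded potentials, in Kähler classes. Put $R=T_1\wedge\dots\wedge T_k$ and $S=\operatorname{supp}R$.*

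1. *$S$ is connected. In particular, for a holomorphic endomorphism of $\mathbb P^n$ of degree at least $2$ with Green current $T$, the Julia sets $J_p=\operatorname{supp}T^p$ are connected for all $p\le n-1$.*
2. *Let $k=n-1$, and let $f$ be a difference of continuous quasi-psh functions. If $\int f\,dd^cf\wedge R=0$, then $f$ is constant on $S$.*
3. *Suppose $X$ is projective and the classes lie in the real ample cone. If $V$ is a connected open neighbourhood of $S$, meromorphic functions on $V$ extend to $X$, and $\pi_1(V)\to\pi_1(X)$ is onto.*

### Sharpness

Extension fails for $k=n$. Let $\Phi$ be a small mollification of $\max(t_1,\dots,t_n,-1)$, and put $\varphi=\Phi(\log|z_1|,\dots,\log|z_n|)$ on $\{\varphi<0\}$. This is a smooth psh exhaustion which is independent of $z_1$ near $\{z_1=0\}$. So $1/z_1$ is holomorphic on a connected neighbourhood of $\operatorname{supp}(dd^c\varphi)^n$. Connectedness also fails for $k=n$, since $J_n$ can be a Cantor set.

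The linear growth in $M$ is optimal. On $\mathbb P^1$ take
$$\tfrac12dd^c\log\big[(e^{-2M}+|z|^2)(1+e^{-2M}|z|^2)\big].$$
Its potential relative to the Fubini–Study form has oscillation $O(M)$. The truncation of $M^{-1}\log|z|$ to $[-\frac12,\frac12]$ has variance bounded below and energy $O(1/M)$. Products with a fixed manifold give examples in every dimension.

### Method

We replace the currents by a fixed Kähler form one at a time. With $n-2$ factors frozen, the wedge product is a Lorentzian form on $(1,1)$-forms. An obstacle problem for its light cone (§3) lets us approximate a function of small energy by a subsolution. Subsolutions satisfy energy estimates for every choice of the remaining factor, and this drives the induction (§§4–5). Extension then follows from connectedness on finite branched covers (§6).

Alexandrov's pointwise inequality is combined with spectral arguments in convex geometry by Shenfeld–van Handel [SvH] and by Xiong–Zou [XZ], who also replace one factor at a time. Our contact-set estimates are of Alexandrov–Bakelman–Pucci type. The link between extension and connectedness on covers is familiar from the Hironaka–Matsumura theory of formal functions.

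## 2. Preliminaries

We use the following standard facts.

* Products of $dd^c$ of locally bounded psh functions are symmetric, are continuous under decreasing limits, and put no mass on nowhere dense analytic sets. Their local masses are bounded in terms of sup norms [BT, D].
* On a Stein manifold, a psh function is a decreasing limit of smooth strictly psh functions [FN]. The same holds for $\omega$-psh functions on a compact Kähler manifold [BK].
* A domain $V$ in a Stein manifold $X$ has an envelope of holomorphy which is a Stein manifold, unramified over $X$ [R]. Every meromorphic function on $V$ is a quotient of holomorphic functions [KS].
* Covering spaces of Stein manifolds are Stein (Stein's theorem).

### The Lorentzian form

Let $T$ be a Kähler form and $Q$ a product of $n-2$ Kähler forms, with $Q=1$ if $n=2$. Put $R=T\wedge Q$ and $\mu=T^2\wedge Q$. For real $(1,1)$-forms define
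$$q(\alpha,\beta)=\frac{\alpha\wedge\beta\wedge Q}{\mu},\qquad \tau(\beta)=q(\beta,T),\qquad \beta^\circ=\beta-\tau(\beta)T .$$
By Alexandrov's inequality for mixed discriminants (see [Ti]), $-q$ is positive definite on $\ker\tau$. Writing $|\cdot|$ for the resulting norm, we have
$$q(\beta,\beta)=\tau(\beta)^2-|\beta^\circ|^2 .$$
Set
$$H(\beta)=\tau(\beta)-|\beta^\circ|,\qquad \Gamma=\{H\ge0\}.$$
The cone $\Gamma$ contains all semipositive forms, and $H>0$ on positive forms. By Cauchy–Schwarz, $q\ge0$ on $\Gamma\times\Gamma$. Hence
$$\beta\in\Gamma,\ \alpha\ge0\quad\Longrightarrow\quad\beta\wedge\alpha\wedge Q\ge0. \tag{1}$$
The operator $\Delta f=\tau(dd^cf)$ is elliptic and satisfies $(\Delta f)\mu=dd^cf\wedge R$. It is symmetric with respect to $\mu$, with Dirichlet form $E_R$.

**Lemma 1.** *Let $\Theta$ be a smooth closed positive $(n-1,n-1)$-form. Let $\alpha,\alpha'$ be semipositive forms with $\alpha\le b\alpha'+dd^cw$, where $b\ge0$ is constant and $w$ is smooth with $0\le w\le M$. For compactly supported Lipschitz $h$,*
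$$\int h^2\alpha\wedge\Theta\le2b\int h^2\alpha'\wedge\Theta+4M\,E_\Theta(h).$$

*Proof.* We may assume $M>0$. With $p=w+M$,
$$\int h^2p\,dd^cp\wedge\Theta=-\int(h^2dp+2hp\,dh)\wedge d^cp\wedge\Theta\le\int p^2dh\wedge d^ch\wedge\Theta\le4M^2E_\Theta(h).$$
Now use $p\,dd^cp\ge M\alpha-2Mb\alpha'$. ∎

## 3. An obstacle problem

**Proposition 2.** *Let $T,Q$ be as above on a complex manifold $Y$. Let $\theta$ be a smooth closed real $(1,1)$-form, and write $\beta_u=\theta+dd^cu$. Let $u_0\le g$ be smooth functions such that $\beta_{u_0}>0$ and $\{u_0<g\}\Subset Y$. For every $\varepsilon>0$ there is $u\in C^{1,1}_{\rm loc}(Y)$ with*
$$u_0\le u\le g,\qquad \beta_u\in\Gamma\ \text{ a.e.},\qquad \int_{\{u<g\}}\beta_g^2\wedge Q\le\varepsilon .$$

The constants in the proof may depend on all the data, since none of them appears in the conclusion. We treat $H$ as a degenerate Bellman operator, in the spirit of Krylov [K]. We use the three-point function of Ishii–Lions [IL] and the convergence argument of Barles–Souganidis [BS].

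*Proof.* Let $K$ be the closure of $\{u_0<g\}$.

**Step 1: sums of squares.** At each point,
$$H(\beta)=\min\{q(\beta,\gamma):\tau(\gamma)=|\gamma^\circ|=1\}.$$
In a local orthonormal frame $(e_i)$ of $\ker\tau$, these $\gamma$ are the forms $\gamma(x,a)=T+\sum a_ie_i$, with $a$ in a unit sphere.

Consider the Hermitian form $A_{x,a}(\xi)=q(\gamma,i\xi\wedge\bar\xi)$ on $(1,0)$-covectors. For $\xi\ne0$, the form $\eta=i\xi\wedge\bar\xi$ has $q(\eta,\eta)=0$ and $\tau(\eta)>0$. Therefore
$$A_{x,a}(\xi)=\frac{\tau(\eta)}2\Big|\gamma^\circ-\frac{\eta^\circ}{\tau(\eta)}\Big|^2. \tag{2}$$
So $A_{x,a}\ge0$. It vanishes at $\xi$ only if $\eta$ is proportional to $\gamma$, so its kernel has dimension at most one.

Near a given $(x,a)$, choose a basis in which $A$ is positive definite on $\{\xi_n=0\}$. Completing squares gives
$$A(\xi)=\sum_{j<n}|\ell_j(\xi)|^2+A(\xi^*)|\xi_n|^2 .$$
Here the linear forms $\ell_j$ are smooth in $(x,a)$, and $\xi^*(x,a)$ is the smooth solution of $\ell_1=\dots=\ell_{n-1}=0$, $\xi_n=1$. By (2), $A(\xi^*)$ is a sum of squares of smooth functions. Using a partition of unity by squares, we see that over compact sets $A$ is a finite sum of terms $|\ell(\xi)|^2$, with $\ell$ linear in $\xi$ and smooth in $(x,a)$.

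Choose finitely many frame domains and cutoffs $\chi_l$ supported in them, with $\sum\chi_l^2\le1$ and equality on a neighbourhood $U$ of $K$. For $a=(a_l)$ in the corresponding compact product of spheres, put
$$\gamma^a=\sum\chi_l^2\gamma_l(\cdot,a_l),\qquad L^au=q(dd^cu,\gamma^a),\qquad c^a=q(\theta,\gamma^a)+1-\sum\chi_l^2 .$$
Then
$$\min_a(L^au+c^a)=H(\beta_u)\ \text{ on }U,\qquad L^au_0+c^a>0\ \text{ on }Y. \tag{3}$$
The principal symbol of $L^a$ is a sum of squares. Hence
$$L^a=X_0^a+\sum_{i=1}^m(X_i^a)^2,$$
with real vector fields that are smooth in $(x,a)$ and supported in the interior of a fixed compact set $N\supset U$.

**Step 2: an averaging operator.** With $s=(2m+1)t$, define
$$P^a_tu=\frac1{2m+1}\Big(u\circ e^{sX_0^a}+\sum_{i\ge1,\ \pm}u\circ e^{\pm\sqrt s\,X_i^a}\Big).$$
The flows preserve $N$. For smooth $u$ we have $P_t^au=u+tL^au+O(t^2)$, uniformly in $a$.

Embed $Y$ smoothly and properly in some $\mathbb R^d$, and extend the vector fields smoothly with compact support. Put
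$$W(x,y,z)=|x-z|^4+|y-z|^4+|x+y-2z|^2 .$$
Let $[u]$ be the least $b\in[0,\infty]$ such that
$$u(x)+u(y)-2u(z)\le b\sqrt{W(x,y,z)}\qquad(x,y,z\in N).$$
The functional $[\cdot]$ is sublinear, and $[\inf_au_a]\le\sup_a[u_a]$. A bound on $[u]$ gives a Lipschitz bound, by taking $y=z$. It also gives semiconcavity in local coordinates, by taking $z$ to be the coordinate midpoint of $x$ and $y$.

For $B\in C_c^\infty(\mathbb R^d)$, Taylor's formula gives
$$|B(x)-B(z)|\le C|x-z|,\qquad |B(x)+B(y)-2B(z)|\le C\sqrt W .$$
So smooth functions have finite $[\cdot]$. Let one of our vector fields $X$ act simultaneously on $x,y,z$. Applying these two estimates to the components of $X$ and of $DX\cdot X$ gives $|XW|+|X^2W|\le CW$.

By Gronwall's lemma and Taylor's formula, the average of $W$ over the $2m+1$ maps defining $P_t^a$ is at most $(1+Ct)W$, because the terms of order $\sqrt t$ cancel. By concavity of the square root, for small $t$,
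$$[P_t^au]\le(1+C_0t)[u]. \tag{4}$$

**Step 3: iteration.** Put $\lambda=C_0+1$ and $u_0^t=u_0$. For $j\ge1$, let $u_j^t\in C(N)$ be the fixed point of the contraction
$$u\longmapsto\min\Big\{g,\ \frac{\min_a(P_t^au+tc^a)+\lambda t\,u^t_{j-1}}{1+\lambda t}\Big\}.$$
This map is order preserving in $u$ and in $u_{j-1}^t$. By (3), $u_1^t\ge u_0$ for small $t$. Hence $u_0\le u^t_1\le u^t_2\le\dots\le g$.

By (4), the map preserves the closed set $\{[u]\le b\}$ whenever
$$b\ge\max\big([g],\ \sup_a[c^a]+\lambda[u^t_{j-1}]\big).$$
So for each $j$, $[u_j^t]$ is bounded independently of $t$. Along a sequence $t\to0$, every $u_j^t$ converges uniformly to a function $u_j$ with $[u_j]<\infty$. The $u_j$ increase with $j$ and equal $u_0=g$ off $K$. Extend them by $g$ to $Y$.

The fixed point equation says that
$$\min_a\Big(\frac{P_t^au_j^t-u_j^t}{t}+c^a\Big)\ge\lambda(u_j^t-u^t_{j-1})\ge0, \tag{5}$$
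with equality in the first inequality where $u_j^t<g$.

Testing (5) against smooth densities gives $L^au_j+c^a\ge0$ as distributions. Averaging over $a$ and $-a$ gives $\Delta u_j+\tau(\theta)\ge0$ on $U$. Thus the real Hessian of $u_j$ is locally bounded above, and an elliptic trace of it is bounded below. Hence $u_j\in C^{1,1}_{\rm loc}$.

Put $\beta_j=\beta_{u_j}$ and $s_j=\lambda(u_j-u_{j-1})\ge0$. We claim that almost everywhere on $U$,
$$H(\beta_j)\ge s_j,\quad\text{with equality on }\{u_j<g\}. \tag{6}$$
Let $x$ be a point where $u_j$ has a second-order Taylor polynomial $p$, and put $p_\pm=p\pm\delta|\cdot-x|^2$. On a fixed small ball, $u_j^t-p_+$ attains its maximum at points $x_t\to x$. At $x_t$ we have $P^a_tu_j^t-u_j^t\le P^a_tp_+-p_+$. So (5) gives
$$\min_a(L^ap_++c^a)(x)\ge s_j(x).$$
If $u_j(x)<g(x)$, the minima of $u_j^t-p_-$ and the equality in (5) give the reverse inequality for $p_-$. Letting $\delta\to0$ proves (6). In particular $\beta_j\in\Gamma$ a.e. on $Y$.

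**Step 4: energy.** Put $I_j=\int(u_j-u_0)(\beta_j+\beta_0)\wedge R$. By Stokes' theorem, $\int_K\beta_j\wedge R=\int_K\beta_0\wedge R$. Since $\beta_j\wedge R\ge0$, the $I_j$ are bounded. Integration by parts gives
$$I_j-I_{j-1}=\int(u_j-u_{j-1})(\beta_j+\beta_{j-1})\wedge R\ \ge\ \frac1\lambda\int s_j\,\tau(\beta_j)\,d\mu\ \ge0 .$$
Hence $\int s_j\tau(\beta_j)\,d\mu\to0$. On $\{u_j<g\}$, (6) gives
$$0\le q(\beta_j,\beta_j)=s_j\big(\tau(\beta_j)+|\beta_j^\circ|\big)\le2s_j\tau(\beta_j).$$
Finally, $\int(\beta_g^2-\beta_j^2)\wedge Q=0$ by Stokes' theorem, and $\beta_j=\beta_g$ a.e. on $\{u_j=g\}$. Therefore
$$\int_{\{u_j<g\}}\beta_g^2\wedge Q=\int_{\{u_j<g\}}\beta_j^2\wedge Q\longrightarrow0 .$$
Take $u=u_j$ with $j$ large. ∎

## 4. The Poincaré inequality

The following approximation lemma has an absolute constant.

**Lemma 3.** *Let $X$ be compact and connected, with $T,Q,R,\mu$ as in §2. Let $f$ be Lipschitz and nonconstant, and let $L>0$. There is $u\in C^{1,1}(X)$ with $T+L\,dd^cu\in\Gamma$ a.e. and*
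$$\mu\{|u-f|>\tfrac14\}\le21\,L\,E_R(f).$$

*Proof.* Let $g$ be the projection of $f$ onto the eigenspaces of $-\Delta$ with eigenvalue at most $1/L$. It is smooth, and in $L^2(\mu)$,
$$\|f-g\|^2\le L\,E_R(f),\qquad\|\Delta g\|^2\le E_R(f)/L .$$
Since $\int(dd^cg)^2\wedge Q=0$, we have $\|(dd^cg)^\circ\|=\|\Delta g\|$. The form $\beta=T+L\,dd^cg$ satisfies
$$q(\beta,\beta)=(1+L\Delta g)^2-L^2|(dd^cg)^\circ|^2\ge\tfrac12-L^2(\Delta g)^2-L^2|(dd^cg)^\circ|^2 .$$
Apply Proposition 2 with $\theta=T$, obstacle $Lg$, and $u_0$ constant. Call the resulting function $Lu$. Then
$$\tfrac12\mu\{u<g\}\le\varepsilon+2L\,E_R(f).$$
Also $\mu\{|f-g|>\frac14\}\le16L\,E_R(f)$. Take $\varepsilon$ small. ∎

### Proof of Theorem B

By regularization and Bedford–Taylor convergence, we may assume that the $T_i$ are smooth Kähler forms. Indeed, for smooth functions decreasing to $\varphi_i$, the upper limit of the oscillations is at most $M$.

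Write $\lesssim$ for inequality up to a constant depending only on $n$ and $\kappa$, and put $B=P+M$. Any two forms $\alpha,\alpha'$ among $\omega,T_1,\dots,T_n$ satisfy $\alpha\le\kappa^2\alpha'+dd^cw$ with $\operatorname{osc}w\le(1+\kappa^2)M$. So Lemma 1 gives
$$\int h^2\alpha\wedge\Theta\lesssim\int h^2\alpha'\wedge\Theta+M\,E_\Theta(h). \tag{7}$$

Let $R_k=T_1\wedge\dots\wedge T_k\wedge\omega^{n-1-k}$. We prove by induction on $k$ that
$$\operatorname{Var}_{\omega\wedge R_k}(f)\lesssim B\,E_{R_k}(f) \tag{8}$$
for all Lipschitz $f$. The case $k=0$ is the definition of $P$. The case $k=n-1$, together with (7), gives the theorem.

For the inductive step, take $T=T_k$ and $Q=T_1\wedge\dots\wedge T_{k-1}\wedge\omega^{n-1-k}$. Then $R=R_k$ and $\omega\wedge Q=R_{k-1}$. The induction hypothesis and two applications of (7) give
$$\operatorname{Var}_\mu(v)\lesssim B\big(E_{\omega\wedge Q}(v)+E_R(v)\big). \tag{9}$$
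We must remove the first term on the right.

**Claim.** *Let $0\le f\le1$ be Lipschitz and put $a=\mu\{f=1\}$. If $\mu\{f>0\}\le\min(8a,\mu(X)/2)$, then $a\lesssim B\,E_R(f)$.*

We may assume $a>0$. Put $L=a/(84E_R(f))$. We must show $L\lesssim B$, so we may assume $L\ge M$. Take $u$ from Lemma 3. The exceptional set has measure at most $a/4$, so
$$\mu\{u\ge\tfrac34\}\ge\tfrac34a,\qquad\mu\{u\le\tfrac14\}\ge\tfrac34a,\qquad\mu\{u>\tfrac14\}\le9a. \tag{10}$$
Let $\alpha\in\{T,\omega\}$, and let $b\ge0$ be a nondecreasing Lipschitz function. By (1),
$$\int b'(u)\,du\wedge d^cu\wedge\alpha\wedge Q=-\int b(u)\,dd^cu\wedge\alpha\wedge Q\le\frac1L\int b(u)\,\alpha\wedge R. \tag{11}$$
Let $h$ and $v$ be the truncations to $[0,1]$ of $4u-1$ and $4u-2$ respectively. By (10) and (11) with $\alpha=T$,
$$E_R(h)+E_R(v)\lesssim a/L.$$
Since $v\le h^2$, (11) with $\alpha=\omega$ and (7) give
$$E_{\omega\wedge Q}(v)\le\frac4L\int h^2\omega\wedge R\lesssim\frac1L\Big(a+\frac{Ma}L\Big)\lesssim\frac aL .$$
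By (10), $\operatorname{Var}_\mu(v)\ge3a/8$. So (9) yields $a\lesssim Ba/L$, which proves the claim.

We conclude with Maz'ya's truncation method. Let $f$ be Lipschitz with $\mu$-median $0$. For $j\in\mathbb Z$, put $a_j=\mu\{f\ge2^j\}$, and let $f_j$ be the truncation of $2^{-j}f-1$ to $[0,1]$. Either $a_{j+1}\le a_j/8$, or the claim applies to $f_j$. In both cases
$$4^{j+1}a_{j+1}\le\tfrac12\,4^ja_j+CB\,4^jE_R(f_j).$$
The sum $\sum4^ja_j$ is finite, and $\sum4^jE_R(f_j)\le E_R(f)$. Hence
$$\int f_+^2\,d\mu\le4\sum4^ja_j\lesssim B\,E_R(f).$$
The same holds for $f_-$. Now (7) gives (8). ∎

### Proof of Corollary C(1) and C(2)

Multiplying $R$ by $\omega^{n-1-k}$ does not change its support, so assume $k=n-1$. Apply Theorem B with $T_n=\omega$.

If $S$ were disconnected, there would be a smooth function that is locally constant near $S$ but not constant on $S$. It would have zero energy and positive variance, which is impossible. Green currents have continuous potentials [DS], so (1) follows.

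For (2), regularize the two quasi-psh functions. By Dini's theorem the resulting smooth $f_\nu$ converge uniformly to $f$, and
$$E_R(f_\nu)=-\int f_\nu\,dd^cf_\nu\wedge R\longrightarrow0.$$
Hence $\operatorname{Var}_{\omega\wedge R}(f)=0$. ∎

## 5. Connectedness on Stein manifolds

We need a version of Lemma 3 with boundary.

Let $\varphi,\rho$ be smooth strictly psh functions on a manifold $Y$. Assume that $\{\varphi\le0\}$ is compact and that $0$ is a regular value of $\varphi$. Put $\Omega=\{\varphi<0\}$, $T=dd^c\varphi$ and $\omega=dd^c\rho$, and let $Q,R,\mu$ be as in §2. Suppose that on $\Omega$,
$$|\varphi|\le A,\qquad-A\le\rho\le0,\qquad d\rho\wedge d^c\rho\le A\omega,\qquad\int_\Omega(T+\omega)\wedge R\le A. \tag{12}$$
In Lemmas 4 and 5, integrals and energies are over $\Omega$ unless indicated otherwise. Constants $C$ depend only on $A$, and constants $C_m$ only on $A$ and $m$. By Stokes' theorem and (12),
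$$E_{(T+\omega)\wedge Q}(\varphi)=\int|\varphi|\,(T+\omega)\wedge R\le A^2,\qquad E_R(\rho)\le A^2. \tag{13}$$

**Lemma 4.** *Let $f:\overline\Omega\to[0,1]$ be smooth and let $m\ge1$. There is a Lipschitz function $v:\overline\Omega\to[0,1]$ with*
$$\int\varphi^2dv\wedge d^cv\wedge(T+\omega)\wedge Q\le\frac C{m^2},\qquad\int|\varphi|\,|v-f|\,d\mu\le C_mE_R(f)^{1/2}+\frac1m .$$

*Proof.* Put $F=e^{-mf}$ and $\mathcal E=E_R(f)^{1/2}$, so that $E_R(F)^{1/2}\le m\mathcal E$. Solve
$$\Delta g=F\ \text{ in }\Omega,\qquad g=0\ \text{ on }\partial\Omega.$$
Since $\Delta\varphi=1$, the maximum principle gives $g=b\varphi$ with $b$ smooth on $\overline\Omega$ and $e^{-m}\le b\le1$. Also $E_R(g)=-\int gF\,d\mu\le A^2$.

**Step 1: $g$ is close to $F\varphi$.** Let $\psi$ be smooth with $|\psi|\le1$, and solve $\Delta p=\psi$ with zero boundary values. Then $|p|\le|\varphi|$ and $E_R(p)\le A^2$. Moreover,
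$$\int(g-F\varphi)\psi\,d\mu=\int F(p\Delta\varphi-\varphi\Delta p)\,d\mu=-\int dF\wedge(p\,d^c\varphi-\varphi\,d^cp)\wedge R .$$
By Cauchy–Schwarz and duality,
$$\int|g-F\varphi|\,d\mu\le C_m\mathcal E. \tag{14}$$

**Step 2: $(dd^cg)^\circ$ is small.** The form $d^c\varphi\wedge R$ is a positive measure on $\partial\Omega$. By Stokes' theorem and the inequality $b^2\ge2Fb-F^2$,
$$\begin{aligned}\int(dd^cg)^2\wedge Q&=\int_{\partial\Omega}b^2d^c\varphi\wedge R\ \ge\int_{\partial\Omega}(2F\,d^cg-F^2d^c\varphi)\wedge R\\&=\int F^2d\mu+2\int dF\wedge(d^cg-F\,d^c\varphi)\wedge R .\end{aligned}$$
The left side equals $\int(F^2-|(dd^cg)^\circ|^2)\,d\mu$. Hence
$$\int|(dd^cg)^\circ|^2d\mu\le C_m\mathcal E. \tag{15}$$

**Step 3: the obstacle.** Extend $b$ smoothly to $Y$ with $0<b<3/2$, and put $g=b\varphi$ and $r=2\varphi-g=(2-b)\varphi$. We work in a relatively compact neighbourhood $Y_0$ of $\overline\Omega$.

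For small $\delta>0$, let $\chi$ be smooth and convex with $\chi(t)=\max(t,0)$ for $|t|\ge\delta$. Put $\tilde g=g+\chi(r)$. Then $\tilde g\ge2\varphi$, with equality off $\{r<\delta\}\Subset Y_0$. On $\Omega$ we have $g\le\tilde g\le g+\delta$.

Write
$$dd^c\tilde g=\alpha+\chi''\,dr\wedge d^cr,\qquad \alpha=(1-\chi')dd^cg+2\chi'T.$$
On $\partial\Omega$ we have $dr\wedge d^cr\wedge dd^cg=b\,dr\wedge d^cr\wedge T$. So $q(\alpha,dr\wedge d^cr)\ge0$ on a neighbourhood of $\partial\Omega$ that does not depend on $\delta$. Consequently, on $\{|r|<\delta\}$,
$$q(dd^c\tilde g,dd^c\tilde g)\ge q(\alpha,\alpha)\ge-C',$$
where $C'$ depends on the data but not on $\delta$. On $\{r\le-\delta\}$ we have
$$q(dd^c\tilde g,dd^c\tilde g)\ge e^{-2m}-|(dd^cg)^\circ|^2 .$$

Apply Proposition 2 on $Y_0$ with $\theta=0$, $u_0=2\varphi$, obstacle $\tilde g$, and $\varepsilon=\delta$. By (15), the resulting function $u$ satisfies
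$$e^{-2m}\mu(\Omega\cap\{u<\tilde g\})\le C_m\mathcal E+o(1)\qquad(\delta\to0). \tag{16}$$
On $\overline\Omega$ put $w=\max(u-2\delta,\varphi)$. Then $\varphi\le w\le g\le e^{-m}\varphi$, and $w=\varphi$ near $\partial\Omega$. Where $u=\tilde g$ we have $w\ge g-2\delta$. So (14) and (16) give
$$\int|w-F\varphi|\,d\mu\le C_m\mathcal E+o(1).$$

**Step 4: the logarithm.** Define $v=-m^{-1}\log(w/\varphi)$. It is Lipschitz with values in $[0,1]$, and
$$|w-F\varphi|=|\varphi|\,|e^{-mv}-e^{-mf}|\ge me^{-m}|\varphi|\,|v-f|.$$
This gives the second estimate when $\delta$ is small.

For the first, put $\Theta=(T+\omega)\wedge Q$. By (1), $w$ is a maximum of two subsolutions, so $dd^cw\wedge\Theta\ge0$ weakly. As in Moser's logarithmic estimate, test against $\varphi^2/(-w)$ and apply Cauchy–Schwarz. This gives
$$\int\varphi^2\,d\log(-w)\wedge d^c\log(-w)\wedge\Theta\le4E_\Theta(\varphi).$$
Since $mv=\log(-\varphi)-\log(-w)$, the first estimate follows from (13). ∎

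**Lemma 5.** *For Lipschitz $h$ on $\overline\Omega$ with $|h|\le1$,*
$$\int\varphi^2h^2\,\omega\wedge R\le C\int|\varphi|h^2d\mu+C\Big(\int\varphi^2dh\wedge d^ch\wedge R\Big)^{1/2}.$$

*Proof.* After two integrations by parts, the left side equals
$$-2\int\varphi^2h\,dh\wedge d^c\rho\wedge R+2\int\rho\,\big(h^2d\varphi\wedge d^c\varphi+2\varphi h\,dh\wedge d^c\varphi+\varphi h^2T\big)\wedge R .$$
The term with $d\varphi\wedge d^c\varphi$ is nonpositive because $\rho\le0$. Apply Cauchy–Schwarz and (13) to the terms containing $dh$. ∎

Now let $Y$ be a Stein manifold of pure dimension $n$, possibly disconnected. Let $\varphi_1,\dots,\varphi_{n-1}$ be locally bounded psh functions on $Y$, and put $\Omega_k=\{\varphi_k<0\}$. We say that they form a *chain over* a connected open set $D$ if
$$D=\Omega_0\Subset\Omega_1\Subset\dots\Subset\Omega_{n-1}\Subset Y .$$
Fix a smooth strictly psh function $\rho$ that is negative on $\overline\Omega_{n-1}$, and put
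$$\omega=dd^c\rho,\qquad R_k=dd^c\varphi_1\wedge\dots\wedge dd^c\varphi_k\wedge\omega^{n-1-k},\qquad S=\operatorname{supp}R_{n-1}.$$

**Proposition 6.** *Given a chain over $D$, let $\chi:Y\to[0,1]$ be smooth with $d\chi=0$ near $S\cap\overline\Omega_{n-1}$. Then $\chi$ is constant on $S\cap D$.*

*Proof.* Choose smooth strictly psh functions $\varphi_k^\nu\downarrow\varphi_k$. After adding small positive constants, we may assume that $\varphi_k^\nu>\varphi_k$ and that $0$ is a regular value of $\varphi_k^\nu$. Then $\{\varphi_k^\nu\le0\}$ is a compact subset of $\Omega_k$. There is $c>0$ such that $\varphi_k^\nu\le-c$ on $\overline\Omega_{k-1}$ for all large $\nu$.

Let $R_k^\nu$ be the corresponding smooth forms. We prove the following by induction on $k$.

> $(A_k)$ Let $f_\nu:\Omega_k\to[0,1]$ be locally Lipschitz, with $\int_{\Omega_k}df_\nu\wedge d^cf_\nu\wedge R_k^\nu\to0$. Then there are constants $c_\nu\in[0,1]$ such that $\int_K|f_\nu-c_\nu|^2\,\omega\wedge R_k^\nu\to0$ for every compact $K\subset D$.

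Statement $(A_0)$ follows from the ordinary Poincaré inequality on smooth connected subdomains of $D$. Take $c_\nu$ to be the mean of $f_\nu$ over a fixed ball.

For the inductive step, use Lemmas 4 and 5 with
$$\varphi=\varphi_k^\nu,\qquad Q=dd^c\varphi_1^\nu\wedge\dots\wedge dd^c\varphi_{k-1}^\nu\wedge\omega^{n-1-k}.$$
Then $R=R^\nu_k$ and $\omega\wedge Q=R^\nu_{k-1}$. The potentials are locally uniformly bounded, so (12) holds with $A$ independent of $\nu$. By approximation for each fixed $\nu$, we may assume that $f_\nu$ is smooth on $\{\varphi\le0\}$.

Choose $m_\nu\to\infty$ so slowly that $C_{m_\nu}E_R(f_\nu)^{1/2}\to0$, and let $v_\nu$ be given by Lemma 4. Lemma 5, with $h=v_\nu-f_\nu$, shows that
$$\int_D|v_\nu-f_\nu|^2\,\omega\wedge R_k^\nu\to0. \tag{17}$$
The $R_{k-1}^\nu$-energy of $v_\nu$ on $\Omega_{k-1}$ tends to zero. So $(A_{k-1})$ applies to $v_\nu$ and provides constants $c_\nu$.

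Let $\eta\in C_c^\infty(D)$. Since $\omega\wedge R_k^\nu=dd^c\varphi_k^\nu\wedge R^\nu_{k-1}$, Lemma 1 with $b=0$ gives
$$\int\eta^2(v_\nu-c_\nu)^2\,\omega\wedge R_k^\nu\le4A\,E_{R^\nu_{k-1}}\big(\eta(v_\nu-c_\nu)\big)\longrightarrow0 .$$
Together with (17), this proves $(A_k)$.

The compact set $\operatorname{supp}d\chi\cap\overline\Omega_{n-1}$ misses $S$. By Bedford–Taylor convergence, $(A_{n-1})$ therefore applies to $f_\nu=\chi$. Passing to a subsequence with $c_\nu\to c_\infty$, we get $\int_D|\chi-c_\infty|^2\,\omega\wedge R_{n-1}=0$. ∎

We also need a maximum principle. Its first part is a qualitative mixed version of [T1, Lemma 6].

**Lemma 7.** *Given a chain over $D$, let $v$ be continuous and psh near $\overline\Omega_{n-1}$. If $dd^cv\wedge R_{n-1}=0$ near $\overline\Omega_{n-1}$, then $v$ is pluriharmonic on $D$. Consequently $S\neq\emptyset$. If $D$ meets $S$, every function $F$ holomorphic near $\overline\Omega_{n-1}$ satisfies*
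$$\sup_D|F|\le\max_{S\cap\overline\Omega_{n-1}}|F|. \tag{18}$$

*Proof.* Suppose that $dd^cv\wedge R_k=0$ near $\overline\Omega_k$. Write this measure as $dd^c\varphi_k\wedge\Theta$, so that $\omega\wedge\Theta=dd^cv\wedge R_{k-1}$.

On a small neighbourhood of $\overline\Omega_k$, put $\psi=\max(\varphi_k,\varepsilon\rho)$. It equals $\varphi_k$ off $\Omega_k$. For small $\varepsilon>0$, it equals $\varepsilon\rho$ near $\overline\Omega_{k-1}$. By Stokes' theorem, the positive measure $dd^c\psi\wedge\Theta$ has mass zero. Hence $dd^cv\wedge R_{k-1}=0$ near $\overline\Omega_{k-1}$.

Descending to $k=0$ proves the first assertion. Taking $v=\rho$ shows that $S\ne\emptyset$.

For (18), let $c$ exceed the right side and put $v=\max(|F|-c,0)$. It vanishes near $S\cap\overline\Omega_{n-1}$, so it is pluriharmonic on $D$. It is nonnegative and vanishes at a point of $D$. Hence $v=0$ on $D$. ∎

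## 6. Proof of Theorem A

Adding smooth strictly psh exhaustions to the list $\varphi_1,\dots,\varphi_k$ does not change $S$. So assume $k=n-1$.

By the maximum principle, the relatively compact sublevel sets of each $\varphi_i$ exhaust $X$. After subtracting constants, the $\varphi_i$ therefore form a chain over any given connected open set $D\Subset X$.

Lemma 7 shows that $S\ne\emptyset$. If $S$ were the disjoint union of two nonempty closed sets, we could take a smooth $\chi:X\to[0,1]$ equal to $0$ near one and $1$ near the other. Choosing $D$ to meet both would contradict Proposition 6. So **$S$ is connected**.

Now let $f$ be holomorphic on $V$.

**Claim.** *If $D\Subset X$ is a connected open set that meets $S$, then $f$ is a uniform limit on $S\cap D$ of functions holomorphic on $D$.*

Fix a chain over $D$. Put $K=S\cap\overline\Omega_{n-1}$, and choose an open set $V'$ with $K\subset V'\Subset V$.

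**Step 1: equations for the graph.** Let $p:\widehat V\to X$ be the envelope of holomorphy of $V$. Choose a proper holomorphic embedding $e:\widehat V\to\mathbb C^N$ whose first component extends $f$. Put $\sigma=e|_V$, so that $\sigma_1=f$.

The image of $(p,e)$ is a closed submanifold of $X\times\mathbb C^N$. Let $\mathcal I$ be its ideal sheaf. Locally this submanifold is a graph $w=s(x)$, and the germs $w_i-s_i(x)$ define global sections of $\mathcal I/\mathcal I^2$. By Cartan's Theorem B they lift to sections of $\mathcal I$. We obtain a holomorphic map $G:X\times\mathbb C^N\to\mathbb C^N$ with
$$G(x,\sigma(x))=0,\qquad\partial_wG(x,\sigma(x))=\mathrm{Id}\qquad(x\in V).$$

**Step 2: a finite cover.** Let $G_\ell$ be the Taylor polynomial of $G$ in $w$ of degree less than $\ell$. Choose $\ell$ large, then $\varepsilon\ne0$ small, and then a small regular value $c$ of $G_\ell+\varepsilon(w_1^\ell,\dots,w_N^\ell)$. Put
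$$Z=\{(x,w):G_\ell(x,w)+\varepsilon(w_1^\ell,\dots,w_N^\ell)=c\}.$$
This is a Stein manifold of pure dimension $n$. Over a compact subset of $X$, its points satisfy
$$|\varepsilon|\max_i|w_i|^\ell\le C(1+|w|)^{\ell-1}.$$
So the projection $\pi:Z\to X$ is proper, and hence finite.

The equations of $Z$ are as close to $G$ as we wish on any given compact set. By the implicit function theorem, $Z$ contains the graph $\Sigma$ of a holomorphic map $\sigma':V'\to\mathbb C^N$ that is as close to $\sigma$ as we wish. Moreover, $\Sigma$ is open and closed in $\pi^{-1}(V')$.

**Step 3: the relevant component has degree one.** Let $S_Z$ be the support of $\bigwedge_i dd^c(\varphi_i\circ\pi)$, and let $B\subset X$ be the branch locus of $\pi$. Off $\pi^{-1}(B)$, the sets $S_Z$ and $\pi^{-1}(S)$ coincide. The currents put no mass on $B$ or on $\pi^{-1}(B)$. Hence $S\setminus B$ is dense in $S$, and $S_Z\subset\pi^{-1}(S)$.

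The sets $\pi^{-1}(K)\cap\Sigma$ and $\pi^{-1}(K)\setminus\Sigma$ are compact and disjoint. Choose a smooth $\chi:Z\to[0,1]$ equal to $1$ near the first and to $0$ near the second.

Fix $x_0\in(S\cap D)\setminus B$, and let $D'$ be the component of $\pi^{-1}(D)$ containing $(x_0,\sigma'(x_0))$. The functions $\varphi_i\circ\pi$ form a chain over $D'$. By Proposition 6, $\chi=1$ on $S_Z\cap D'$. That is,
$$S_Z\cap D'\subset\Sigma .$$
Thus for every $x\in(S\cap D)\setminus B$, the only point of $D'$ over $x$ is $(x,\sigma'(x))$. The finite branched covering $D'\to D$ therefore has degree one, and so it is biholomorphic.

The $w_1$-coordinate of its inverse is holomorphic on $D$. It equals $\sigma_1'$ on $(S\cap D)\setminus B$, and hence on $S\cap D$. This proves the claim.

**Holomorphic extension.** Let $D_0\Subset X$ be a connected open set that meets $S$, and fix a chain over $D_0$. Apply the claim to some $D\supset\overline\Omega_{n-1}$. By (18), the approximating functions converge uniformly on $D_0$. Their limit $F$ is holomorphic and equals $f$ on $S\cap D_0$.

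No nonempty relatively open part of $S$ lies in a nowhere dense analytic set. Hence $F=f$ near $S\cap D_0$. By the identity theorem, the functions obtained from an increasing sequence of domains $D_0$ agree. They define a holomorphic function on $X$, which equals $f$ on the connected set $V$.

**Meromorphic extension.** Write a meromorphic function on $V$ as a quotient of holomorphic functions, and extend both.

**Fundamental group.** Let $X'\to X$ be the connected covering corresponding to the image of $\pi_1(V)$. It is Stein, so it embeds as a closed submanifold of some $\mathbb C^N$. The inclusion of $V$ lifts to a map $V\to X'$, which extends holomorphically to $X\to\mathbb C^N$. By the identity theorem, the extension takes values in $X'$ and is a section of the covering. So the covering is trivial. ∎

### Proof of Corollary C(3)

Fix $x\in X$. Choose rational ample classes whose convex hull contains all the classes $\{T_i\}$ in its interior, taken in $\mathrm{NS}(X)_{\mathbb R}$. Represent multiples of them by very ample divisors $H_1,\dots,H_r$ that avoid $x$. Then $\{T_i\}=\sum_ja_{ij}\{H_j\}$ with all $a_{ij}>0$.

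The manifold $Y=X\setminus\bigcup H_j$ is affine. By the Poincaré–Lelong formula and the $\partial\bar\partial$-lemma, $T_i|_Y=dd^c\psi_i$, where $\psi_i$ is locally bounded and tends to $+\infty$ along $\bigcup H_j$. So Theorem A applies to $Y$ and the connected set $V\cap Y$.

A meromorphic function on $V$ therefore extends to $Y$. As $x$ varies, these sets $Y$ cover $X$, and the extensions agree by the identity theorem. Finally, both maps $\pi_1(V\cap Y)\to\pi_1(Y)\to\pi_1(X)$ are onto, and their composite factors through $\pi_1(V)$. ∎
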